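\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Mix}{\operatorname{Mix}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cC}{\mathcal C}

\begin{document}

\begin{center}
{\Large\bf A Brody Lemma in Higher Dimension and Divisorially Hyperbolic Compact Complex Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.} We prove a reparametrisation lemma for holomorphic maps of subexponential growth, in the sense of Marouani and Popovici, from $\C^p$ to an arbitrary compact complex manifold $X$. When the cotangent bundle of $X$ is globally generated, we deduce an analogue of Brody's theorem for every $p$: such a map exists if and only if a unimodular solvable complex Lie group of dimension $p$ immerses in $X$ so that holomorphic $1$-forms become invariant. It follows that, for a compact quotient of a complex Lie group $G$, balanced hyperbolicity and divisorial hyperbolicity are both equivalent to $G$ being non-solvable. In the second part of the paper, we show that blowing up any smooth curve in a simple abelian threefold produces a divisorially hyperbolic manifold. We also answer, in the negative, the two questions of Marouani and Popovici about divisorially nef classes.}

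\section{Introduction}

Marouani and Popovici proposed in [MP21] a hyperbolicity theory in complex codimension one. They pointed out that its basic tool, an analogue of Brody's Reparametrisation Lemma [Bro78], was missing. We supply such a lemma for the maps that their theory considers, and we answer the three numbered questions of [MP21].

\vspace{2ex}

{\bf (I)}\, Let $X$ be a compact complex manifold of dimension $n\geq2$. The two notions of [MP21] are as follows.

\vspace{1ex}

(a)\, $X$ is {\it balanced hyperbolic} if it has a Hermitian metric $\omega$ such that the lift of $\omega^{n-1}$ to the universal cover has a bounded $d$-primitive. This extends Gromov's K\"ahler hyperbolicity [Gro91].

\vspace{1ex}

(b)\, $X$ is {\it divisorially hyperbolic} if no holomorphic map $\C^{n-1}\to X$ is both non-degenerate at some point and of {\it subexponential growth} (see Definition \ref{Def:growth}).

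\vspace{1ex}

Theorem 2.8 of [MP21] says that (a) implies (b). Its proof is an isoperimetric argument and gives no information on the maps that do exist. Growth conditions of this kind are known to produce closed positive currents (see [dTh10], [BS12]). To produce limits of {\it maps}, one needs a normalisation that holds on a fixed ball.

Fix a Hermitian metric $\omega$ on $X$. Let $B_t\subset\C^p$ be the ball of radius $t$ centred at $0$, and put $\B=B_1$, $\beta=i\partial\bar\partial|z|^2$ and $\omega_k=\omega^k/k!$. For a holomorphic map $f$ from an open set $U\subset\C^p$ to $X$, put
$$\Vol_f(U):=\int_Uf^\star\omega_p,\qquad \Mix_f(U):=\int_U\beta\wedge f^\star\omega_{p-1}.$$
The ratio $\Mix_f/\Vol_f$ is the average, for the measure $f^\star\omega_p$, of the sum of the inverse squares of the singular values of $df$.

\begin{The}\label{The:reparam} Let $X$ be any compact complex manifold and let $f:\C^p\to X$ have {\bf subexponential growth}. There are numbers $b_\nu\to+\infty$ and automorphisms $\varphi_\nu$ of $\B$ such that the maps $f_\nu(z):=f(b_\nu\varphi_\nu(z/2))$ satisfy
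$$0<\Vol_{f_\nu}(\B)\leq K\,\Vol_{f_\nu}(B_{1/2})\qquad\mbox{and}\qquad\frac{\Mix_{f_\nu}(\B)}{\Vol_{f_\nu}(\B)}\longrightarrow0,$$
where the constant $K$ depends only on $p$.
\end{The}

Thus the $f_\nu$ expand in all directions on average, while their volume does not escape to the boundary. When $X$ has enough holomorphic $1$-forms, this yields a limit with bounded geometry, as in Brody's theorem. That limit need not be Euclidean.

\begin{The}\label{The:Brody} Let $X$ be a compact complex manifold whose cotangent bundle is {\bf globally generated}, and let $1\leq p\leq\dim_\C X$. The following statements are equivalent.

\vspace{1ex}

(i)\, There is a holomorphic map $\C^p\to X$ of {\bf subexponential growth}.

\vspace{1ex}

(ii)\, There are a simply connected, {\bf solvable} and {\bf unimodular} complex Lie group $H$ of dimension $p$ and a holomorphic immersion $\iota:H\to X$ such that $\iota^\star\theta$ is left-invariant for every holomorphic $1$-form $\theta$ on $X$.
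\end{The}

For $p=1$ and subvarieties of tori, the underlying argument is Green's [Gre78]. The implication $(ii)\Rightarrow(i)$ also needs work, since $H$ has exponential volume growth unless it is nilpotent.

Question 2.15 of [MP21] asks which quotients of complex Lie groups are balanced hyperbolic or divisorially hyperbolic. The semi-simple ones are both, by [Yac98] and [MP21]. Tori and the Iwasawa and Nakamura threefolds were shown in [MP21] to be neither. Here is the full answer, in every codimension.

\begin{The}\label{The:quotients} Let $X=\Gamma\backslash G$ be the quotient of a connected complex Lie group of dimension $n\geq2$, with Lie algebra $\fg$, by a discrete co-compact subgroup.

\vspace{1ex}

(i)\, The following equivalences hold:
$$X\mbox{ is {\bf balanced hyperbolic}}\iff X\mbox{ is {\bf divisorially hyperbolic}}$$
$$\iff G\mbox{ is {\bf not solvable}}.$$

(ii)\, There is a map $\C^p\to X$ of subexponential growth if and only if $\fg$ has a unimodular solvable subalgebra of dimension $p$. For $G$ semi-simple, this happens exactly when $p<(n+\operatorname{rank}G)/2$.
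\end{The}

\vspace{1ex}

{\bf (II)}\, The second theme of [MP21] is the canonical bundle. Its model, Kobayashi's conjecture that compact Kobayashi hyperbolic manifolds have ample canonical bundle, has recently been proved (see [OAI26] for the K\"ahler case and [LSWZ26], [QT26] in general).

Marouani and Popovici hoped that in codimension one there would be hyperbolic projective manifolds with trivial canonical bundle. These cannot be balanced hyperbolic. Indeed, their fundamental groups are virtually abelian by the Beauville--Bogomolov decomposition, whereas those of balanced hyperbolic K\"ahler manifolds are non-amenable by [Mar26]. For divisorial hyperbolicity, we come within one blow-up of such an example.

\begin{The}\label{The:threefold} The blow-up of a {\bf simple abelian threefold} along {\bf any} smooth connected curve is {\bf divisorially hyperbolic}.
\end{The}

These threefolds have Kodaira dimension zero and an abelian fundamental group. The closest earlier result is due to Winkelmann [Win07], who found a blow-up of an abelian threefold along a curve in which all Brody curves lie in the exceptional divisor. Our proof uses $n=3$, and we do not settle whether a projective manifold with $K_X$ {\it trivial} can be divisorially hyperbolic.

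Finally, a class $\{\alpha\}\in H^2_{DR}(X,\mathbb R)$ is {\it divisorially K\"ahler}, resp. {\it divisorially nef}, if the Aeppli class of $(\alpha^{n-1})^{n-1,n-1}$ lies in the Gauduchon cone, resp. in its closure. These classes form the cones ${\cal DK}_X$ and ${\cal DN}_X$. Question 1.5 of [MP21] asks whether hyperbolicity makes $K_X$ divisorially nef. Question 3.9 asks whether $\overline{\cal DK}_X={\cal DN}_X$ when ${\cal DK}_X\neq\emptyset$. Both have positive answers for K\"ahler surfaces by [Mar26], where they are restated as open for $n\geq3$. Elementary examples settle them.

\begin{Prop}\label{Prop:counter} Let $n\geq3$.

\vspace{1ex}

(i)\, There is a balanced hyperbolic projective $n$-fold of general type whose canonical bundle is {\bf not divisorially nef}.

\vspace{1ex}

(ii)\, There is a projective $n$-fold $X$ with $\emptyset\neq\overline{\cal DK}_X\neq{\cal DN}_X$.
\end{Prop}

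\section{Reparametrisation of maps of subexponential growth}

\subsection{Preliminaries}

Put $\tau(z)=|z|^2$ and $S_t=\partial B_t$. For a holomorphic map $f:\C^p\to X$, let
$$E_f(t):=\int_{S_t}i(\bar\partial\tau-\partial\tau)\wedge f^\star\omega_{p-1},\qquad F(b):=\int_0^b\Vol_f(B_t)\,dt.$$
By the proof of [MP21, Lemma 2.5], $E_f(t)$ is the integral of $|d\tau|_{f^\star\omega}$ against the area measure induced by $f^\star\omega$ on $S_t$. So the next definition is Definition 2.3 of [MP21], with $n-1$ replaced by $p$.

\begin{Def}\label{Def:growth} A holomorphic map $f:\C^p\to X$ has {\bf subexponential growth} if $df$ is injective at some point and:

\vspace{1ex}

(i)\, there are $C_1,r_0>0$ such that $E_f(t)\leq C_1\,t\,\Vol_f(B_t)$ for all $t>r_0$;

\vspace{1ex}

(ii)\, $\limsup_{b\to+\infty}\big(b/C-\log F(b)\big)=+\infty$ for every $C>0$.
\end{Def}

This does not depend on $\omega$ (see [MP21, Lemma 2.6]). Since $d\tau\wedge i(\bar\partial\tau-\partial\tau)=2i\,\partial\tau\wedge\bar\partial\tau$, Fubini's theorem gives
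\begin{equation}\label{eqn:coarea}\int_{B_b}i\partial\tau\wedge\bar\partial\tau\wedge f^\star\omega_{p-1}=\int_0^bt\,E_f(t)\,dt.\end{equation}
Stokes's theorem gives
\begin{equation}\label{eqn:closed}E_f(t)=2\Mix_f(B_t)\qquad\mbox{whenever}\quad d(f^\star\omega_{p-1})=0.\end{equation}
In what follows, $C$ and $c$ denote positive constants that may change from line to line. We pass to subsequences without relabelling.

\subsection{Proof of Theorem \ref{The:reparam}}

Like Brody, we use the automorphisms of the ball, but we choose them by averaging instead of maximising. For $b>r_0$, put $g(z)=f(bz)$ and $\rho=1-|z|^2$, and consider
$$V=\int_\B\rho^2g^\star\omega_p,\qquad N=\int_\B i\partial\rho\wedge\bar\partial\rho\wedge g^\star\omega_{p-1},\qquad T=\int_\B\rho\,\beta\wedge g^\star\omega_{p-1}.$$

$\bullet$ {\it Choice of the radii.} Write $v(t)=\Vol_f(B_t)$ and $P(b)=\int_0^bF(t)\,dt=\int_0^b(b-t)v(t)\,dt$. By (\ref{eqn:coarea}) and condition (i),
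$$N=b^{-4}\int_0^btE_f(t)\,dt\leq Cb^{-4}+C_1b^{-2}F(b).$$
We integrate by parts and then use that $v$ is non-decreasing:
$$V=\frac4{b^2}\int_0^b\Big(1-\frac{t^2}{b^2}\Big)t\,v(t)\,dt\geq\frac3{b^2}\int_{b/2}^b(b-t)v(t)\,dt\geq\frac{3}{4b^2}P(b).$$
If $P'/P=F/P$ were at least $c>0$ for all large $b$, then $P$ would grow exponentially. So would $F(b)\geq P(b)/b$, contradicting condition (ii). Hence $N/V\to0$ along some sequence $b=b_\nu\to+\infty$.

\vspace{1ex}

$\bullet$ {\it Control of the other directions.} Stokes's theorem, applied to $\rho\,i\bar\partial\rho\wedge g^\star\omega_{p-1}$, gives
$$T=N-\int_\B\rho\,i\bar\partial\rho\wedge g^\star(\partial\omega_{p-1}).$$
The form $\partial\omega_{p-1}$ is bounded on $X$. So, at the points where $dg$ is injective, the last integrand is at most $C\rho\,|\partial\rho|_{g^\star\omega}\,g^\star\omega_p$ in modulus. The other points have measure zero. The Cauchy--Schwarz inequality yields $T\leq N+C\sqrt{NV}$.

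Let $\omega_\B=-i\partial\bar\partial\log\rho=\beta/\rho+i\partial\rho\wedge\bar\partial\rho/\rho^2\geq\beta$ be the invariant metric of $\B$. The measures $\mu_1=g^\star\omega_p$ and $\mu_2=\omega_\B\wedge g^\star\omega_{p-1}$ satisfy
$$\int_\B\rho^2d\mu_1=V,\qquad\int_\B\rho^2d\mu_2=T+N=:\varepsilon V,$$
where $\varepsilon=\varepsilon_\nu>0$ tends to $0$.

\vspace{1ex}

$\bullet$ {\it Averaging.} Let $\varphi_a$ be the involution of $\B$ that exchanges $0$ and $a$, and let $D(a,r)=\varphi_a(B_r)$. Then $z\in D(a,r)$ if and only if $a\in D(z,r)$. When this holds with $r\leq1/2$, we have $1/3\leq\rho(z)/\rho(a)\leq3$ (see [Rud80, \S2.2]).

For the invariant measure $\lambda=\omega_\B^p$, the number $\lambda_r=\lambda(D(z,r))$ is independent of $z$. By Fubini's theorem, every positive measure $\mu$ satisfies, for $r\leq 1/2$,
$$\frac{\lambda_r}9\int_\B\rho^2d\mu\leq\int_\B\rho(a)^2\mu(D(a,r))\,d\lambda(a)\leq9\lambda_r\int_\B\rho^2d\mu.$$
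Take $K=163\,\lambda_{1/2}/\lambda_{1/4}$. Then the function
$$a\longmapsto K\mu_1(D(a,1/4))-\mu_1(D(a,1/2))-\varepsilon^{-1}\mu_2(D(a,1/2))$$
has a positive integral against $\rho^2\lambda$, so it is positive at some point $a$.

Put $f_\nu(z)=g(\varphi_a(z/2))$. The pull-back of $\omega_\B$ by $z\mapsto\varphi_a(z/2)$ is at least $\beta/4$. Therefore
$$\Vol_{f_\nu}(\B)+\frac1{4\varepsilon_\nu}\Mix_{f_\nu}(\B)<K\Vol_{f_\nu}(B_{1/2}),$$
which gives both conclusions. \hfill$\qed$

\section{Manifolds with globally generated cotangent bundle}

\subsection{Small holomorphic frames}

Solvability will come from the next lemma. It is in the spirit of the Zassenhaus lemma and of Ghys's work [Ghy93] on diffeomorphisms close to the identity.

\begin{Lem}\label{Lem:frames} For each $\nu$, let $X_1,\dots,X_p$ be a holomorphic frame of the tangent bundle of a ball of radius $r_\nu$ in $\C^p$, and write $[X_i,X_j]=\sum_kc_{ij}^kX_k$. Suppose that $\sup|X_j|=o(r_\nu)$ and that the functions $c_{ij}^k$ converge uniformly to constants as $\nu\to+\infty$. Then these constants are the structure constants of a {\bf solvable} Lie algebra $\fh$.
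\end{Lem}

\noindent{\it Proof.} We may rescale the balls to $\B$. By the Cauchy estimates, $X_l(c_{ij}^k)\to0$ at the centre, so the Jacobi identity passes to the limit. Let $e_1,\dots,e_p$ be the corresponding basis of $\fh$. We argue by induction on $p$, the case $p=1$ being clear.

Let $m(z)>0$ be the largest modulus of a coefficient of the $X_j$ at $z$. Put $\eta=\sup m$ and $M=\eta^{-1/2}$, so that $M\to+\infty$. We claim that there is a point $a$ such that
$$m\leq2m(a)\qquad\mbox{on}\quad B(a,Mm(a))\subset\B.$$
Start from $0$. As long as the current point $a$ fails the inequality, move to a point of $B(a,Mm(a))$ where $m>2m(a)$. The radii of the successive balls add up to at most $2M\eta\to0$, so the balls stay in $\B$. The process stops because $m\leq\eta$. This proves the claim.

Now rescale $B(a,Mm(a))$ to $\B$. In the new coordinates, the fields $Y_j=MX_j$ have coefficients bounded by $2$, and one coefficient has modulus $1$ at the origin. After renumbering, $|Y_1(z_1)(0)|=1$. Define a non-zero linear form on $\fh$ by $\ell(e_j)=\lim_\nu Y_j(z_1)(0)$. Since
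$$\sum_kc_{ij}^kY_k=M^{-1}[Y_i,Y_j]\longrightarrow0\quad\mbox{at the origin},$$
the form $\ell$ vanishes on $[\fh,\fh]$. Thus $\ker\ell$ is an ideal of codimension one.

The functions $q_j=X_j(z_1)/X_1(z_1)$ are holomorphic and uniformly bounded on a fixed neighbourhood of $0$. On $B_{M^{-1/2}}$ they converge uniformly to the constants $\ell(e_j)/\ell(e_1)$. The fields $X_j'=X_j-q_jX_1$, for $j\geq2$, form a frame of $\{z_1=0\}\cap B_{M^{-1/2}}$ of size $O(1/M)$. Their brackets also annihilate $z_1$, so
$$[X_i',X_j']=\sum_{k\geq2}\big(c_{ij}^k-q_jc_{i1}^k-q_ic_{1j}^k\big)X_k'.$$
These coefficients converge uniformly to the structure constants of $\ker\ell$. By induction $\ker\ell$ is solvable, hence so is $\fh$. \hfill$\qed$

\subsection{The limit map}

In view of Theorem \ref{The:reparam}, the next statement proves the implication $(i)\Rightarrow(ii)$ of Theorem \ref{The:Brody}.

\begin{Prop}\label{Prop:limit} Let $X$ be compact with globally generated cotangent bundle. Let $g_\nu:\B\to X$ be holomorphic maps such that, for some $r<1$,
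$$0<\Vol_{g_\nu}(\B)\leq C\Vol_{g_\nu}(B_r),\qquad\Mix_{g_\nu}(\B)=o(\Vol_{g_\nu}(\B)).$$
Then there is an immersion $\iota:H\to X$ as in (ii) of Theorem \ref{The:Brody}. Moreover, along a subsequence, $\iota$ is the locally uniform limit of maps $g_\nu\circ\Psi_\nu$, where the $\Psi_\nu$ are holomorphic maps to $\B$ defined on domains that exhaust $H$.
\end{Prop}

\noindent{\it Proof.} Take a basis $\theta_1,\dots,\theta_N$ of the holomorphic $1$-forms on $X$ and use the metric $\omega=i\sum\theta_k\wedge\bar\theta_k$. Consider the $N\times p$ holomorphic matrix of the forms $g_\nu^\star\theta_k$ in the coframe $dz_1,\dots,dz_p$. By the Cauchy--Binet formula, $\Vol_{g_\nu}$ and $\Mix_{g_\nu}$ are the squared $L^2$ norms of its minors of size $p$ and $p-1$ respectively.

Divide all these minors by $\Vol_{g_\nu}(\B)^{1/2}$. Those of size $p-1$ then tend to $0$ locally uniformly. Those of size $p$ converge locally uniformly along a subsequence. Their limits are not all zero, because a definite part of the volume lies in $B_r$.

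\vspace{1ex}

$\bullet$ {\it The frame.} After renumbering, the normalised Jacobian $J$ of $g_\nu^\star\theta_1,\dots,g_\nu^\star\theta_p$ is bounded and bounded away from $0$ on a fixed ball $D$ with centre $z_0$ and closure in $\B$. Let $X_1,\dots,X_p$ be the dual frame on $D$. Cramer's rule shows that $\sup_D|X_j|\to0$ and that the functions $q_{kj}=g_\nu^\star\theta_k(X_j)$ are uniformly bounded. So the vectors $dg_\nu(X_j)$ have bounded $\omega$-length. Hence the structure functions
$$c_{ij}^k=-g_\nu^\star(d\theta_k)(X_i,X_j)$$
are uniformly bounded too.

Choose $r_\nu\to0$ so slowly that $\sup_D|X_j|=o(r_\nu)$. By Montel's theorem, we may assume that the $q_{kj}$ and the $c_{ij}^k$ converge uniformly to constants on $D_\nu=B(z_0,r_\nu)$. Lemma \ref{Lem:frames} gives a solvable Lie algebra $\fh$.

Computing the Lie derivative of $g_\nu^\star(\theta_1\wedge\dots\wedge\theta_p)$ along $X_i$ in two ways, we get
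$$-\sum_kc_{ik}^k=\operatorname{div}X_i+\frac{X_i(J)}J.$$
The right-hand side tends to $0$ at $z_0$ by the Cauchy estimates on $D$. So $\fh$ is unimodular.

\vspace{1ex}

$\bullet$ {\it The immersion.} Let $H$ be the simply connected group with Lie algebra $\fh$. After a constant linear change of the frame, we may assume that each $\langle e_1,\dots,e_k\rangle$ is a subalgebra and an ideal in the next one. Then $t\mapsto\exp(t_1e_1)\cdots\exp(t_pe_p)$ is a biholomorphism from $\C^p$ onto $H$ (see [Var84, Theorem 3.18.11]).

Define $\Psi_\nu(t)$ by starting from $z_0$ and following the flows of $X_1,\dots,X_p$, in this order, for the times $t_1,\dots,t_p$. Since $\sup|X_j|=o(r_\nu)$, this gives a map into $D_\nu$ on a polydisc whose radius tends to infinity.

A vector $\sum y^iX_i$ transported by the flow of $X_k$ obeys the linear equation $\dot y^l=-\sum_ic_{ki}^l\,y^i$. Its coefficients converge uniformly to those of the same equation on $H$. Therefore the pull-back by $\Psi_\nu$ of the coframe dual to $(X_j)$ converges locally uniformly to the left Maurer--Cartan coframe of $H$.

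Since the $q_{kj}$ converge to constants, each $(g_\nu\circ\Psi_\nu)^\star\theta_k$ converges to a left-invariant form, and these limits span $\fh^\star$. In particular the derivatives of $g_\nu\circ\Psi_\nu$ are locally bounded. As $X$ is compact, a subsequence converges to the required immersion. \hfill$\qed$

\subsection{Maps of subexponential growth to solvable groups}

We now prove the implication $(ii)\Rightarrow(i)$ of Theorem \ref{The:Brody}. With $\omega$ as above, the metric $\iota^\star\omega$ is left-invariant. On the unimodular group $H$, every left-invariant holomorphic $(p-1)$-form is closed, so $d(\iota^\star\omega_{p-1})=0$. By (\ref{eqn:closed}), it suffices to prove the following result.

\begin{Prop}\label{Prop:solvable} Let $H$ be a simply connected, solvable and unimodular complex Lie group of dimension $p$, with a left-invariant Hermitian metric. There is a holomorphic map $f:\C^p\to H$ such that, for all large $R$,
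$$\Mix_f(B_R)\leq CR\,\Vol_f(B_R)\qquad\mbox{and}\qquad0<\Vol_f(B_R)\leq e^{CR^{3/4}}.$$
\end{Prop}

We shall write down a map with these properties on a narrow cone, and then extend it approximately so that the cone carries nearly all the volume. The tool is H\"ormander's theorem [H\"or90, Theorem 4.4.2]. If $\phi$ is plurisubharmonic on $\C^p$ and $\alpha$ is a smooth $\bar\partial$-closed $(0,1)$-form with $\int|\alpha|^2e^{-\phi}<\infty$, then $\bar\partial v=\alpha$ has a solution with $\int|v|^2e^{-\phi}(1+|z|^2)^{-2}<\infty$. Fractional powers are principal branches.

\begin{Lem}\label{Lem:psi} There is an entire function $\psi$ on $\C$ with $\log|\psi(x)|\leq C(1+|x|)^{2/3}$, such that $x^{1/2}\psi(x)\to1$ and $\psi'(x)\to0$ as $x\to\infty$ in the sector $|\arg x|\leq\pi/8$.
\end{Lem}

\noindent{\it Proof.} The function $\phi_0(x)=|x|^{2/3}\cos\big(\frac23(\pi-|\arg x|)\big)$ is subharmonic on $\C$. It is at least $|x|^{2/3}/2$ when $|\arg x|\geq\pi/2$, and at most $-c|x|^{2/3}$ when $|\arg x|\leq\pi/6$.

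Take a cut-off function $\chi_0$ with bounded gradient, supported in $\{|x|\geq1,\ |\arg x|\leq3\pi/4\}$ and equal to $1$ on $\{|x|\geq2,\ |\arg x|\leq\pi/2\}$. Solve $\bar\partial v=x^{-1/2}\bar\partial\chi_0$ with the weight $2\phi_0$, and put $\psi=\chi_0x^{-1/2}-v$. The mean value inequality on unit discs gives the bound on $\psi$. It also shows that $v$ and $v'$ decay faster than any power of $|x|$ in the sector. \hfill$\qed$

\vspace{2ex}

\noindent{\it Proof of Proposition \ref{Prop:solvable}.} If $H$ is abelian, a linear isomorphism works. So we assume that the nilpotent ideal $\fn=[\fh,\fh]$ is non-zero. Put $\fn_0=\fh$, $\fn_1=\fn$ and $\fn_{k+1}=[\fn,\fn_k]$ for $k\geq1$. Then $[\fn_k,\fn_l]\subset\fn_{k+l}$ for all $k,l\geq0$.

A Cartan subalgebra $\mathfrak c$ of $\fh$ is nilpotent and satisfies $\mathfrak c+\fn=\fh$. Choose $e_1,\dots,e_r\in\mathfrak c$ projecting to a basis of $\fh/\fn$, and give them the weight $w_j=0$. Complete them by a basis $e_{r+1},\dots,e_p$ of $\fn$, with integer weights $w_j\geq1$, such that each $\fn_k$ is spanned by the $e_j$ with $w_j\geq k$. Put $W=\sum w_j\geq1$. Since all left-invariant metrics are comparable, we may take this basis to be orthonormal.

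Let $\Theta$ be the left Maurer--Cartan form of $H$. Recall that $\exp^\star\Theta=\mu(\xi)\,d\xi$, where $\mu(\xi)=\sum_{k\geq0}(-\ad\xi)^k/(k+1)!$.

\vspace{1ex}

$\bullet$ {\it The model on a cone.} Write $x=z_p$, $t=|z|$ and $\cC_\delta=\{\operatorname{Re}x>(1-\delta)t\}$. Fix $\delta>0$ so small that $|\arg x|<\pi/8$ on $\cC_{3\delta}$. On this cone, put $\Lambda=\exp(x^{3/4})$ and
$$a=\psi(x)\sum_{j\leq r}z_je_j,\qquad m=\sum_{r<j<p}\Lambda^{w_j}z_je_j+\Lambda^{w_p}e_p,\qquad\Phi=\exp(m)\exp(a).$$
For large $t$ we have $|a|\leq C\sqrt t$ and $|\Lambda|\geq\exp(ct^{3/4})$ there. Moreover,
\begin{equation}\label{eqn:MC1}\Phi^\star\Theta=e^{-\ad a}\mu(m)\,dm+\mu(a)\,da,\qquad\Phi^\star\Theta\equiv da\pmod\fn.\end{equation}
On $\fn$, the operator $\mu(m)$ is unipotent, and $e^{-\ad a}$ has determinant $1$ by unimodularity. So the Jacobian of $\Phi$ equals that of the map $z\mapsto(a,m)$, namely
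\begin{equation}\label{eqn:Jac}J_\Phi=\tfrac34\,w_p\,\psi(x)^r\,x^{-1/4}\Lambda^W.\end{equation}

Let $\zeta\in\C^p$ satisfy $|d\Phi(\zeta)|\leq1$. By (\ref{eqn:MC1}), $|da(\zeta)|\leq1$, and $\mu(m)\,dm(\zeta)$ is an element of $\fn_1$ of norm at most $e^{C\sqrt t}$. On $\fn$, the inverse of $\mu(m)$ is a fixed polynomial in $\ad m$. Counting weights, we get
$$|dm_j(\zeta)|\leq e^{C\sqrt t}|\Lambda|^{w_j-1},\qquad j>r.$$
Taking first $j=p$ and then $r<j<p$, we find $|\zeta_j|\leq e^{C\sqrt t}/|\Lambda|$ for all $j>r$. The bound on $da(\zeta)$ then gives $|\zeta_j|\leq C/|\psi(x)|\leq C\sqrt t$ for $j\leq r$.

Thus $(d\Phi)^{-1}$ has norm at most $C\sqrt t$. By Cramer's rule, for large $t$,
\begin{equation}\label{eqn:minors}\mbox{the minors of size $p-1$ of $\Phi^\star\Theta$ are at most }C\sqrt t\,|J_\Phi|.\end{equation}

$\bullet$ {\it Extension to $\C^p$.} The function $a$ is entire. Reverse the order of the factors by writing $\Phi=\exp(a)\exp(u)$ with $u=e^{-\ad a}m$. The component $u_j$ involves only the $m_i$ with $w_i\leq w_j$, so
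\begin{equation}\label{eqn:u}|u_j|\leq\exp\big(w_j\operatorname{Re}x^{3/4}+C\sqrt t\big)\qquad\mbox{on }\cC_{3\delta}\mbox{ for large }t.\end{equation}
By homogeneity, there is $0<\varepsilon<1/3$ such that $\operatorname{Re}x^{3/4}\leq(1-3\varepsilon)t^{3/4}$ on $\cC_{3\delta}\setminus\cC_{\delta/2}$.

Take a cut-off function $\chi$ with bounded gradient, supported in $\cC_{3\delta}\cap\{t\geq1\}$ and equal to $1$ on $\cC_{2\delta}\cap\{t\geq2\}$. For each $j>r$, solve $\bar\partial v_j=u_j\bar\partial\chi$ with the plurisubharmonic weight $2(w_j-2\varepsilon)t^{3/4}$. The integrability condition holds by (\ref{eqn:u}). The function $\tilde u_j=\chi u_j-v_j$ is entire.

For large $t$, the unit ball around a point of $\cC_\delta$ lies in $\cC_{2\delta}$. The unit ball around any other point misses $\cC_{\delta/2}$. The Cauchy estimates on these balls show that
\begin{equation}\label{eqn:error}\begin{array}{ll}|\tilde u_j-u_j|+|d\tilde u_j-du_j|\leq\exp\big((w_j-\varepsilon)t^{3/4}\big)&\mbox{on }\cC_\delta,\\[1ex]|\tilde u_j|+|d\tilde u_j|\leq\exp\big((w_j-\varepsilon)t^{3/4}\big)&\mbox{outside }\cC_\delta.\end{array}\end{equation}
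We define $f=\exp(a)\exp(\tilde u):\C^p\to H$.

\vspace{1ex}

$\bullet$ {\it The estimates.} We have
$$f^\star\Theta=e^{-\ad\tilde u}\mu(a)\,da+\mu(\tilde u)\,d\tilde u,$$
and $\Phi^\star\Theta$ is given by the same formula with $u$ in place of $\tilde u$. This expression is {\it polynomial} in $a,da,\tilde u,d\tilde u$, because $\mathfrak c$ is nilpotent and $\ad\tilde u$ is nilpotent.

Give $\tilde u_i$ and its derivatives the weight $w_i$, and give $a$ and its derivatives the weight $0$. The $j$-th component of $f^\star\Theta$ has weight at most $w_j$. So every minor of $f^\star\Theta$ is a polynomial of weight at most $W$.

By Lemma \ref{Lem:psi}, $|a|+|da|\leq\exp(Ct^{2/3})$ for large $t$. By (\ref{eqn:u}), $|u_j|+|du_j|\leq\exp(w_jt^{3/4}+C\sqrt t)$ on $\cC_\delta$. Together with (\ref{eqn:error}), these bounds show that, up to an error
$$O\big(\exp((W-\varepsilon/2)t^{3/4})\big),$$
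each minor of $f^\star\Theta$ equals the corresponding minor of $\Phi^\star\Theta$ on $\cC_\delta$ and equals $0$ outside $\cC_\delta$.

Put $I(R)=\int_{\cC_\delta\cap B_R\setminus B_2}|J_\Phi|^2\,\beta^p/p!$. Integrating (\ref{eqn:Jac}) over the unit ball centred at $(0,\dots,0,R-1)$ gives $I(R)\geq R^{-C}\exp(2WR^{3/4})$. Hence the squared $L^2(B_R)$ norms of the errors are $o(I(R))$. It follows that $\Vol_f(B_R)$ is comparable to $I(R)$, which is at most $e^{CR^{3/4}}$. By (\ref{eqn:minors}), $\Mix_f(B_R)\leq CR\,I(R)$. \hfill$\qed$

\vspace{2ex}

This completes the proof of Theorem \ref{The:Brody}.

\subsection{Examples: quotients of complex Lie groups}

\noindent{\it Proof of Theorem \ref{The:quotients}.} We may assume that $G$ is simply connected. It is unimodular, since it has a lattice. The holomorphic $1$-forms on $X$ are the left-invariant ones, and they generate the cotangent bundle.

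\vspace{1ex}

$\bullet$ {\it Part (ii).} Let $\iota:H\to X$ be as in Theorem \ref{The:Brody}. Then $\iota^\star\Theta_G=L\circ\Theta_H$ for an injective linear map $L:\fh\to\fg$. The Maurer--Cartan equations show that $L$ is a homomorphism. Conversely, every subalgebra $\fh\subset\fg$ gives such an immersion $H\to G\to X$. So the first statement follows from Theorem \ref{The:Brody}.

A non-zero solvable Lie algebra has an ideal of codimension one, and an ideal of a unimodular algebra is unimodular. Hence the possible values of $p$ form an initial segment.

If $\fg$ is semi-simple, every solvable subalgebra lies in a Borel subalgebra, of dimension $(n+\operatorname{rank}G)/2$. A Borel subalgebra is not unimodular, but the kernel of its character $\operatorname{tr}\ad$ is. This proves the second statement.

\vspace{1ex}

$\bullet$ {\it Part (i).} If $G$ is solvable, part (ii) applies with $p=n-1$, so $X$ is not divisorially hyperbolic. By [MP21, Theorem 2.8], it remains to show that $X$ is balanced hyperbolic when $G$ is not solvable.

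Let $\fs\neq0$ be a Levi subalgebra of $\fg$, and let $q:G\to S$ be the quotient by the radical. Let $\Omega$ be a non-zero invariant holomorphic $n$-form and let $dV$ be the associated real volume form. Left-invariant vector fields preserve both.

We first construct a bounded vector field of divergence $1$, using the classical Busemann function. Fix a maximal compact subgroup $U\subset S$ and a $U$-invariant Hermitian product on $\fs$. Let $\xi_k$ be a real orthonormal basis of $\fs$ and $v$ a highest root vector of a simple factor. Put
$$b(s)=\log\|\operatorname{Ad}(s^{-1})v\|^2,\qquad s\in S.$$
The left-invariant derivatives $\xi_kb$ and $\sum\xi_k^2b$ depend only on the point $[\operatorname{Ad}(s^{-1})v]$ of the compact orbit $Q=S\cdot[v]\subset\Proj(\fs)$. In particular they are bounded. The function $\sum\xi_k^2b$ is $U$-invariant and $U$ acts transitively on $Q$, so it is a constant $\kappa$. Up to a positive factor, it is the trace of the pulled-back Fubini--Study form, so $\kappa>0$. Therefore
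$$\Xi=\kappa^{-1}\sum_k\big((\xi_kb)\circ q\big)\,\xi_k$$
is a bounded vector field on $G$ with $d(\Xi\lrcorner\,dV)=dV$.

By complete reducibility, $[\fg,\fg]$ has an $\fs$-invariant complement in $\fg$. This complement commutes with $\fs$, hence lies in the radical. Choose a basis $(e_j)$ of $\fg$ adapted to this splitting, and let $\omega$ be the left-invariant metric for which it is orthonormal. Then $\omega^{n-1}$ is a constant multiple of $\sum_je_j\lrcorner\,\bar e_j\lrcorner\,dV$. We show that each term has a bounded primitive on $G$.

Suppose first that $e_j\in[\fg,\fg]$. The identity $[y,y']\lrcorner\,\Omega=d(y\lrcorner\,y'\lrcorner\,\Omega)$ shows that $e_j\lrcorner\,\Omega$ has an invariant primitive. Since $\bar e_j\lrcorner\,\overline\Omega$ is closed, the term has an invariant primitive too.

Suppose next that $e_j$ lies in the complement. Then $e_j$, $\bar e_j$ and $\Xi$ commute pairwise, and Cartan's formula gives
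$$d(e_j\lrcorner\,\bar e_j\lrcorner\,\Xi\lrcorner\,dV)=e_j\lrcorner\,\bar e_j\lrcorner\,dV.$$
Thus $\omega$ descends to a balanced hyperbolic metric on $X$. \hfill$\qed$

\section{Projective manifolds and the canonical bundle}

\subsection{Proof of Theorem \ref{The:threefold}}

Let $A=\C^3/\Gamma$ be a simple abelian threefold with flat metric $\omega_A$, and let $Z\subset A$ be a smooth connected curve. Let $\pi:X\to A$ be the blow-up of $Z$, with exceptional divisor $E$. Since $A$ is simple, $Z$ has genus at least $2$ and generates $A$. In particular, no non-zero holomorphic $1$-form on $A$ vanishes on $Z$.

\begin{Lem}\label{Lem:planes} For every affine immersion $\ell:\C^2\to A$, the set $\ell^{-1}(Z)$ is discrete and non-empty.
\end{Lem}

\noindent{\it Proof.} The map $\ell$ lifts to an isomorphism onto a plane $\{\theta=c_0\}\subset\C^3$, with $\theta$ a non-zero linear form. On the preimage $\widetilde Z\subset\C^3$ of $Z$, the function $\theta$ is nowhere locally constant. This proves discreteness and shows that $\theta(\widetilde Z)$ is open in $\C$.

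This open set is invariant under translation by $\theta(\Gamma)$, hence by the closure $\Gamma'$ of $\theta(\Gamma)$. Its image in the connected group $\C/\Gamma'$ is open. It is also compact, being a continuous image of $Z$. So $\theta(\widetilde Z)=\C$. \hfill$\qed$

\vspace{2ex}

Suppose that $f:\C^2\to X$ has subexponential growth. Its image is not contained in $E$, for otherwise $\pi\circ f:\C^2\to Z$ would be constant and $f$ would have rank at most $1$. Let $f_\nu$ be given by Theorem \ref{The:reparam}, and put $g_\nu=\pi\circ f_\nu$ and $V_\nu=\Vol_{f_\nu}(\B)$. Note that
$$\Vol_{g_\nu}(\B)\leq CV_\nu,\qquad\Mix_{g_\nu}(\B)\leq C\Mix_{f_\nu}(\B)=o(V_\nu).$$

$\bullet$ {\it Step 1: we have $\Vol_{g_\nu}(B_{3/4})=o(V_\nu)$.} Otherwise Proposition \ref{Prop:limit} applies to a subsequence of $(g_\nu)$. The maps $g_\nu\circ\Psi_\nu$ then converge to an affine immersion $\ell:\C^2\to A$.

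By Lemma \ref{Lem:planes}, two local equations of $Z$, composed with $\ell$, have an isolated common zero. Isolated zeros of holomorphic maps $\C^2\to\C^2$ persist under small perturbations. So $(g_\nu\circ\Psi_\nu)^{-1}(Z)$ has an isolated point for large $\nu$. This is impossible, because that set equals $(f_\nu\circ\Psi_\nu)^{-1}(E)$, which is locally the zero set of a single holomorphic function.

\vspace{1ex}

It remains to prevent the volume from concentrating along $E$. Let $u=\log|s_E|^2\leq0$, where $s_E$ is the canonical section of $\mathcal O(E)$. For a suitable smooth fibre metric and a large constant $C_0$, the Poincar\'e--Lelong formula gives a K\"ahler metric $\omega$ on $X$ with
$$\omega+2\pi[E]=C_0\,\pi^\star\omega_A+i\partial\bar\partial u.$$
The functions $v_\nu=u\circ f_\nu\leq0$ therefore satisfy, as currents,
\begin{equation}\label{eqn:PL}0\leq f_\nu^\star\omega\leq C_0\,g_\nu^\star\omega_A+i\partial\bar\partial v_\nu.\end{equation}

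The curve $Z$ admits no non-constant map from $\C$. By Brody's lemma, it has an open neighbourhood $U\subset A$ such that every holomorphic map $h$ from a ball $B(z,r)$ to $U$ satisfies $|dh(z)|\leq C/r$. The function $u$ is bounded outside $\pi^{-1}(U)$. Put
$$\Omega_\nu=g_\nu^{-1}(U),\qquad S_\nu=\sup_{B_{3/4}}|dg_\nu|^2.$$
The differential $dg_\nu$ is a holomorphic matrix function, so $S_\nu\leq C\Mix_{g_\nu}(\B)=o(V_\nu)$.

\vspace{1ex}

$\bullet$ {\it Step 2: a proximity estimate.} Fix $a\in B_{1/2}$ and $\epsilon=1/100$. We claim that, if $B(a,3\epsilon)\not\subset\Omega_\nu$, then
\begin{equation}\label{eqn:proximity}\int_{B(a,2\epsilon)}|v_\nu|\,|dg_\nu|^2\,\beta^2\leq CS_\nu.\end{equation}

Outside $\Omega_\nu$, the function $v_\nu$ is uniformly bounded, so only $\Omega_\nu$ matters. Let $z\in\Omega_\nu\cap B(a,2\epsilon)$. Let $z'$ be a nearest point of $\B\setminus\Omega_\nu$, and put $r=|z-z'|<5\epsilon$. Then $B(z,r)\subset B(z',2r)\subset B_{3/4}$.

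By (\ref{eqn:PL}), the function $w\mapsto v_\nu(w)+CS_\nu|w-z'|^2$ is plurisubharmonic on $B_{3/4}$. Since $v_\nu(z')\geq-C$, the mean value inequality on $B(z',2r)$ gives
$$\int_{B(z,r)}|v_\nu|\,\beta^2\leq Cr^4(1+S_\nu r^2).$$
On the other hand, $g_\nu$ maps $B(z,r)$ into $U$. So $|dg_\nu|^2\leq\min(S_\nu,C/r^2)$ on $B(z,r/2)$. Multiplying the two bounds, we get
$$\int_{B(z,r/2)}|v_\nu|\,|dg_\nu|^2\,\beta^2\leq Cr^4S_\nu.$$
By Vitali's lemma, $\Omega_\nu\cap B(a,2\epsilon)$ is covered by balls $B(z_k,r_k/2)$ of this kind such that the $B(z_k,r_k/10)$ are disjoint. Then $\sum r_k^4\leq C$, and (\ref{eqn:proximity}) follows.

\vspace{1ex}

$\bullet$ {\it Step 3: conclusion.} The kernel of $d\pi$ has dimension at most one at every point. By compactness, $\omega^2\leq C\,\omega\wedge\pi^\star\omega_A$ on all complex tangent planes of $X$. Let $0\leq\chi\leq1$ be a cut-off function supported in $B(a,2\epsilon)$ and equal to $1$ on $B(a,\epsilon)$. Then
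$$\Vol_{f_\nu}(B(a,\epsilon))\leq C\int\chi\,f_\nu^\star\omega\wedge g_\nu^\star\omega_A.$$

If $B(a,3\epsilon)\subset\Omega_\nu$, then $|dg_\nu|\leq C$ on the support of $\chi$. The last integral is then at most $C\Mix_{f_\nu}(\B)$.

If not, (\ref{eqn:PL}) and (\ref{eqn:proximity}) bound that integral by
$$C_0\int\chi\,g_\nu^\star\omega_A^2+\int v_\nu\,i\partial\bar\partial\chi\wedge g_\nu^\star\omega_A\leq C\Vol_{g_\nu}(B_{3/4})+CS_\nu.$$

By Step 1, the integral is $o(V_\nu)$ in both cases. Finitely many balls $B(a,\epsilon)$ cover $B_{1/2}$, so $\Vol_{f_\nu}(B_{1/2})=o(V_\nu)$. This contradicts Theorem \ref{The:reparam}. \hfill$\qed$

\subsection{Examples: divisorially K\"ahler and divisorially nef classes}

It is immediate from the definitions that a divisorially K\"ahler class $\alpha$ satisfies $\alpha^{n-1}.D>0$ for every non-zero effective divisor $D$. A divisorially nef class satisfies $\alpha^{n-1}.D\geq0$.

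\vspace{2ex}

\noindent{\it Proof of Proposition \ref{Prop:counter}.} (i)\, Let $Y=C_1\times\dots\times C_n$ be a product of curves of genera $g_j\geq2$, and let $\omega_Y$ be the product of their Poincar\'e metrics. The lift of $\omega_Y$ to the universal cover has a bounded primitive. Let $\pi:X\to Y$ be the blow-up of $C_1\times\dots\times C_{n-2}\times\{\mathrm{pt}\}$. Then $X$ is projective and of general type.

Take a K\"ahler metric $\omega$ on $X$. Since $d\pi$ has rank at least $2$ everywhere, the closed form $\pi^\star\omega_Y\wedge\omega^{n-2}$ is positive on every tangent hyperplane. By [Mic82], it is the $(n-1)$-st power of a Hermitian metric. Its lift has a bounded primitive, so $X$ is balanced hyperbolic.

The exceptional divisor is $E=C_1\times\dots\times C_{n-2}\times\Proj^1$. The bundle $K_X$ has degrees $2g_1-2,\dots,2g_{n-2}-2,-1$ on its factors. Hence
$$K_X^{n-1}.E=-(n-1)!\prod_{j\leq n-2}(2g_j-2)<0.$$

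(ii)\, Let $S$ be the blow-up of $\Proj^2$ at a point, with line class $L$ and exceptional curve $E$. Put $X=S\times(\Proj^1)^{n-2}$. The cone ${\cal DK}_X$ contains the K\"ahler classes, so it is not empty.

Every class in $H^2_{DR}(X,\mathbb R)$ can be written $\alpha=\gamma+\sum x_jh_j$, where $\gamma$ comes from $S$ and $h_j$ is the class of a point in the $j$-th factor $\Proj^1$. For every curve $D\subset S$,
$$\alpha^{n-1}.\big(D\times(\Proj^1)^{n-2}\big)=(n-1)!\,(\gamma.D)\,x_1\cdots x_{n-2}.$$
So $(\gamma.L)(\gamma.E)\geq0$ for every class in $\overline{\cal DK}_X$.

Now take $\gamma=2L+E$, $x_1=0$ and $x_j=1$ for $j\geq2$. Then $(\gamma.L)(\gamma.E)=-2$, so $\alpha\notin\overline{\cal DK}_X$. On the other hand, $\gamma^2=3>0$, so $\alpha^{n-1}$ is the class of the pull-back of a positive volume form on $S\times(\Proj^1)^{n-3}$. This is a closed semi-positive form, so its class lies in the closure of the Gauduchon cone. Thus $\alpha\in{\cal DN}_X$. \hfill$\qed$

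\vspace{3ex}

\noindent{\bf References.}

\vspace{1ex}

\noindent [Bro78]\, R. Brody --- {\it Compact Manifolds and Hyperbolicity} --- Trans. Amer. Math. Soc. {\bf 235} (1978), 213--219.

\vspace{1ex}

\noindent [BS12]\, D. Burns, N. Sibony --- {\it Limit Currents and Value Distribution of Holomorphic Maps} --- Ann. Inst. Fourier {\bf 62} (2012), 145--176.

\vspace{1ex}

\noindent [dTh10]\, H. De Th\'elin --- {\it Ahlfors' Currents in Higher Dimension} --- Ann. Fac. Sci. Toulouse {\bf 19} (2010), 121--133.

\vspace{1ex}

\noindent [Ghy93]\, \'E. Ghys --- {\it Sur les groupes engendr\'es par des diff\'eomorphismes proches de l'identit\'e} --- Bol. Soc. Brasil. Mat. {\bf 24} (1993), 137--178.

\vspace{1ex}

\noindent [Gre78]\, M. Green --- {\it Holomorphic Maps to Complex Tori} --- Amer. J. Math. {\bf 100} (1978), 615--620.

\vspace{1ex}

\noindent [Gro91]\, M. Gromov --- {\it K\"ahler Hyperbolicity and $L^2$ Hodge Theory} --- J. Diff. Geom. {\bf 33} (1991), 263--292.

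\vspace{1ex}

\noindent [H\"or90]\, L. H\"ormander --- {\it An Introduction to Complex Analysis in Several Variables} --- 3rd edition, North-Holland, 1990.

\vspace{1ex}

\noindent [LSWZ26]\, Y. Li, H. Sun, Z. Wang, X. Zhou --- {\it Disc Functionals and Rational Curves} --- arXiv:2611.30833.

\vspace{1ex}

\noindent [Mar26]\, S. Marouani --- {\it Non-K\"ahler Hyperbolicity: Surfaces and Codimension One} --- arXiv:2611.07098.

\vspace{1ex}

\noindent [Mic82]\, M. L. Michelsohn --- {\it On the Existence of Special Metrics in Complex Geometry} --- Acta Math. {\bf 149} (1982), 261--295.

\vspace{1ex}

\noindent [MP21]\, S. Marouani, D. Popovici --- {\it Balanced Hyperbolic and Divisorially Hyperbolic Compact Complex Manifolds} --- arXiv:2107.08972; Math. Res. Lett. {\bf 30} (2023), 1813--1855. (We use the numbering of the arXiv version.)

\vspace{1ex}

\noindent [OAI26]\, OpenAI --- {\it Canonical Ampleness of Compact Hyperbolic K\"ahler Manifolds} --- preprint, September 2026.

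\vspace{1ex}

\noindent [QT26]\, X. Qin, Y. Tian --- {\it Hyperbolicity, Canonical Ampleness, and Compact Complex Spaces of General Type} --- arXiv:2611.41453.

\vspace{1ex}

\noindent [Rud80]\, W. Rudin --- {\it Function Theory in the Unit Ball of $\C^n$} --- Springer, 1980.

\vspace{1ex}

\noindent [Var84]\, V. S. Varadarajan --- {\it Lie Groups, Lie Algebras, and Their Representations} --- Springer, 1984.

\vspace{1ex}

\noindent [Win07]\, J. Winkelmann --- {\it On Brody and Entire Curves} --- Bull. Soc. Math. France {\bf 135} (2007), 25--46.

\vspace{1ex}

\noindent [Yac98]\, A. Yachou --- {\it Sur les vari\'et\'es semi-k\"ahl\'eriennes} --- PhD Thesis, University of Lille, 1998.

\end{document}
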